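# Convergent large degeneracy expansion for the Anderson model including arbitrary occupancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-fold degenerate Anderson model is studied at zero temperature for finite Coulomb repulsion $U$, with no restriction on the $f$-occupancy. An exact representation by a boson Hamiltonian and a two-time source replaces the slave boson constraint. We use it to prove that the ground state energy and the $f^n$ probabilities are analytic in $1/N$, so that their $1/N$ expansions converge to the exact values for all sufficiently large $N$. For an impurity in a metal this holds for every $U>0$ and every position of the $f$-level. The radius of convergence is independent of the number of impurities whenever the hybridization matrix is uniformly bounded, as for a layer on a metal surface. For the bulk metallic Anderson lattice the leading order is shown to be exact up to $O(\ln N/N)$ per site.

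## I. Introduction

The degenerate Anderson model [1] is the standard description of mixed valence in rare earth compounds. Many calculations for it use the inverse degeneracy $1/N$ as the small parameter [2]. For $U=\infty$ the leading order follows from a variational state [3] or from slave boson mean field theory [4].

Finite $U$ is harder. Gunnarsson and Schönhammer [5] added the $f^2$ states and obtained an integral equation for the energy. Holm, Kree and Schönhammer (HKS) [6] constructed a mean field theory with two-time auxiliary fields which reproduces this equation for $N\to\infty$. Schiller and Zevin [7] obtained it from diagrams. These theories omit occupancies above two and give no error bound. HKS also point out that the constraint keeps their saddle point expansion from being a true $1/N$ expansion, and they suggest an extension to the lattice.

Later treatments of finite $U$ include vertex corrected noncrossing approximations [8] and an expansion at fixed $(N-1)U$ [9], which is a different limit. The Bethe Ansatz covers special cases [10]. Recent rigorous algorithms [11] concern impurities of fixed size. In other models, analyticity in the coupling has been proved for massless boson fields [12], and Borel summability in $1/N$ for quartic vector models [13]. We know of no proof that the $1/N$ series of the finite $U$ Anderson model is even asymptotic. The occupancy is unbounded as $N\to\infty$, and the conduction propagator decays only like $1/\tau$.

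In this paper we prove that the series **converges**, with **all occupancies** included and for **any number of impurities** with a bounded hybridization matrix. The central step integrates out one space-time cell at a time and preserves the absence of zeros. It requires no absolutely summable propagator.

Several ingredients are borrowed. The boson Hamiltonian is the natural extension of the variational basis of Ref. [5], and two-time fields were used in Ref. [6]. We also use the segment form of the hybridization expansion [14] and the $\alpha$-determinant [15]. Proving zero-freeness one variable at a time follows the strategy of Barvinok [16], and our estimate for a single step is akin to Bohr's inequality [17].

Section II contains the model, the main theorem and the exact representation. Convergence is proved in section III. Section IV gives the first correction and treats the metallic lattice. The appendices supply the remaining proofs.

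## II. The model

We consider $L$ impurities in a common host. The host has a one-particle Hamiltonian $h$ with $\|h\|\le B$. The Fermi energy is zero and is not an eigenvalue of $h$. Let $P_-$ and $P_+$ project on the filled and empty states. Impurity $i$ couples to a host orbital $u_i$, and the $u_i$ are orthonormal. With $c_{i\nu}=c_\nu(u_i)$ and $\hat n_i=\sum_\nu f^\dagger_{i\nu}f_{i\nu}$,

$$
H_N=H_c+\sum_{i=1}^L\mathcal E(\hat n_i)+\frac{V}{\sqrt N}\sum_{i=1}^L\sum_{\nu=1}^N\big(f^\dagger_{i\nu}c_{i\nu}+{\rm h.c.}\big),\qquad
\mathcal E(n)=\varepsilon_fn+\frac U2n(n-1). \tag{1}
$$

Here $U,V>0$, and $H_c\ge0$ is the energy of electrons and holes relative to the Fermi sea. The sea with all $f$-levels empty is called $\Omega$. The ground state energy $E_N=\inf{\rm spec}\,H_N$ is taken over all particle numbers and spin sectors.

A restriction to $n\le n_{\max}$ is included by setting $\mathcal E(n)=\infty$ for larger $n$. The model of HKS is $L=1$, $n_{\max}=2$. Our main case is $n_{\max}=\infty$. Beyond this convention, the proofs use only $\mathcal E(n)/n\to\infty$.

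The hybridization matrix and its Fourier transform are

$$
\Delta_{ij}(\tau)=V^2\times\begin{cases}\ \ \langle u_i,e^{\tau h}P_-u_j\rangle,&\tau\ge0,\\-\langle u_i,e^{\tau h}P_+u_j\rangle,&\tau<0,\end{cases}
\qquad \hat\Delta_{ij}(\omega)=V^2\langle u_i,(i\omega-h)^{-1}u_j\rangle . \tag{2}
$$

We assume that the sites are locally equivalent: for $\tau\ge0$, $\Delta_{ii}(\tau)=\int e^{-\varepsilon\tau}d\mu(\varepsilon)$ with the same $\mu$ for all $i$. This measure lives on $(0,B]$ and has mass at most $V^2$.

At $N=\infty$ a pair formed by an $f$-electron and a hole is a boson. On the boson Fock space $\mathcal F$ over $L^2(\mu)$, with vacuum $|0\rangle$, number operator $\hat n$ and $b(u)=\int \bar u\,b_\varepsilon\,d\mu$, define

$$
A_p=\int\varepsilon\,b^\dagger_\varepsilon b_\varepsilon\,d\mu+\mathcal E(\hat n+p)-b(1)-b^\dagger(1),\qquad e_p=\inf{\rm spec}\,A_p . \tag{3}
$$

The integer $p\ge0$ counts additional, unpaired $f$-electrons. Semigroups and resolvents of $A_p$ are taken to vanish on forbidden occupancies, and $e_p=\infty$ for $p>n_{\max}$. Since $b(1)+b^\dagger(1)\le V(\hat n+1)$, we have $e_p/p\to\infty$. Appendix A proves the following.

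**Lemma 1.** (a) If $e_p<e_{p+1}$, then $e_p$ is a simple isolated eigenvalue. Its eigenvector is nonnegative and has a nonzero vacuum component.
(b) If $\int d\mu/\varepsilon=\infty$, then $e_0<e_p$ for all $p\ge1$.

We impose two conditions:

- **(I)** $\|\hat\Delta(\omega)\|\le\Gamma$ for all real $\omega\neq0$.
- **(II)** $e_0<e_p$ for all $p\ge1$.

By (II) and Lemma 1, $A_0$ has a normalized ground state $\phi$, and there are $g,\gamma>0$ with

$$
A_p\ge e_0+gp,\qquad A_0\ge e_0+g\,(1-|\phi\rangle\langle\phi|),\qquad \langle0|\phi\rangle\ge\gamma . \tag{4}
$$

The gap $g$ plays the role of the Kondo scale.

**Theorem 1.** Assume (I) and (II). There are constants $x_0,C>0$, depending only on $V,B,\Gamma,g,\gamma$, and a function $E(x)=\sum_ka_kx^k$ holomorphic in $|x|<x_0$, such that

$$
a_0=e_0,\qquad |E'(x)|\le C,\qquad E_N=L\,E(1/N)\quad\text{for all }N>1/x_0 .
$$

In particular, by Cauchy's estimate,

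$$
\Big|\frac{E_N}{L}-\sum_{j=0}^k\frac{a_j}{N^j}\Big|\le\frac CN\,\frac{(Nx_0)^{-k}}{1-(Nx_0)^{-1}} . \tag{5}
$$

The site averaged probability of each $f^n$ configuration is also the value at $x=1/N$ of a function holomorphic in this disc.

The conditions hold in the following cases.

1. *An impurity in a metal.* If the hybridization density is Hölder continuous near the Fermi energy, (I) holds. If it is nonzero there, Lemma 1(b) gives (II) for all $\varepsilon_f$ and $U$.
2. *A layer on a metal surface.* Take a simple cubic half-space with hopping $t$ and Fermi energy inside the band. Put impurities on any finite set of surface sites. Then $\hat\Delta$ is a compression of $V^2G_\perp(i\omega-h_\parallel)$. Here $h_\parallel$ is the in-plane Hamiltonian and $G_\perp$ is the end-site Green function of a half-infinite chain. Since $|G_\perp|\le1/t$, we can take $\Gamma=V^2/t$ for every $L$. The surface density of states is continuous and positive inside the band, which gives (II).
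3. *A lattice in an insulator.* If $|h|\ge\sigma$, then $\Gamma=V^2/\sigma$ for every $L$. Condition (II) must be checked separately. It holds, for example, if $\varepsilon_f>0$.

We now derive the exact representation. Expand $Z_\beta=\langle\Omega|e^{-\beta H_N}|\Omega\rangle$ in the hybridization. In each term the occupancies $n_i(\tau)$ have definite values. Hence $\mathcal E$ contributes only a number, and Wick's theorem applies to the $f$ and $c$ operators.

An $f$ contraction joins a creation time $s$ to a later annihilation time $t$ on the same site. We call $a=(i,s,t)$ a **segment**, with length $y=t-s$. The conduction contractions give a determinant in which each cycle has one free flavor index. With $x=1/N$,

$$
Z_\beta=\sum_k\frac1{k!}\int da_1\cdots da_k\;e^{-\sum_i\int_0^\beta\mathcal E(n_i(\tau))d\tau}\sum_{\pi\in S_k}(-x)^{k-{\rm cyc}\,\pi}\prod_{l=1}^kD(a_l,a_{\pi(l)}). \tag{6}
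$$

Here $D(a,b)=\Delta_{i_bi_a}(t_a-s_b)$, and $n_i(\tau)$ is the number of segments covering $(i,\tau)$. The integral $\int da$ includes the sum over sites and runs over $0\le s<t\le\beta$. Segments may overlap freely, because the terms violating the Pauli principle cancel.

Call a segment **marked** if it is not a fixed point of $\pi$. Fix the marked segments, and let $p_i(\tau)$ be the number of them covering $(i,\tau)$. An unmarked segment has weight $\int e^{-\varepsilon y}d\mu$, which is the free boson propagator. By the bosonic Wick theorem, the sum over unmarked segments is therefore

$$\prod_i\langle0|{\sf T}\exp\Big(-\int_0^\beta A_{p_i(\tau)}d\tau\Big)|0\rangle,$$

where ${\sf T}$ denotes time ordering.

To organize the marked segments, put

$$
\kappa=\frac g4,\qquad \ell=\frac4g\ln\frac{20}{\gamma^2},\qquad r=\frac{330\,\ell}{\kappa\gamma^2},\qquad \tilde A_p=A_p-e_0-2\kappa p . \tag{7}
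$$

Then $\tilde A_p\ge gp/2$. Replacing $A_p$ by $\tilde A_p$ gives each marked segment a factor $e^{-2\kappa y}$. We absorb one factor $e^{-\kappa y}$ in the kernel $K(a,b)=e^{-\kappa y_a}D(a,b)$.

A **source** $v$ is a finitely supported complex function on segments, regarded as a diagonal matrix. Its effective action is

$$
\Phi_x(v)=\frac1x{\rm Tr}\ln(1+xvK)-{\rm Tr}\,vK=\sum_{k\ge2}\frac{(-x)^{k-1}}k{\rm Tr}(vK)^k . \tag{8}
$$

Write $\partial_a=\partial/\partial v(a)$. The derivatives of $e^{\Phi_x}$ at $v=0$ generate exactly the permutations without fixed points. Define

$$
\mathcal J[G]=\sum_k\frac1{k!}\int\prod_{l=1}^k\big(e^{-\kappa y_l}da_l\big)\;\partial_{a_1}\!\cdots\partial_{a_k}G(0)\;\prod_i\langle0|{\sf T}e^{-\int_0^\beta\tilde A_{p_i(\tau)}d\tau}|0\rangle . \tag{9}
$$

Then (6) becomes

$$
Z_\beta(x)=e^{-\beta Le_0}\,\mathcal J[e^{\Phi_x}] . \tag{10}
$$

No constraint remains, and $N$ enters only through $x$, which may now be complex. The rearrangement is justified by the positivity of the unmarked weights and the absolute convergence shown next.

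## III. Convergence of the expansion

Take $\beta=M\ell$ with integer $M$. A **cell** $\alpha$ is a site together with one of the $M$ time intervals of length $\ell$. A segment belongs to the cell in which it starts. Let $\|v\|_\alpha=\sum_{a\in\alpha}|v(a)|$, and let $\mathcal P$ be the set of sources with $\|v\|_\alpha<r$ for all $\alpha$.

A function on $\mathcal P$ is called holomorphic if it is holomorphic on each finite-dimensional subspace. All functions used below also depend measurably on the positions of the segments.

Suppose $G$ is bounded and holomorphic, and $k_\alpha$ of the segments in (9) belong to cell $\alpha$. Cauchy's estimate bounds the derivative by $\sup|G|\prod_\alpha(k_\alpha/r)^{k_\alpha}$. The boson amplitudes are at most one, and $\int_\alpha e^{-\kappa y}da\le\ell/\kappa$. Since $k^k/k!\le e^k$, the series (9) converges absolutely, and $|\mathcal J[G]|\le2^{LM}\sup|G|$.

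The host enters only through the following bounds, proved in appendix B.

**Lemma 2.** For $v\in\mathcal P$ and every segment $a$,

$$
\|\sqrt vK\sqrt v\|\le\Lambda r,\qquad \sum_b|v(b)||K(a,b)|^2\le m^2r,\qquad \sum_b|v(b)||K(b,a)|^2\le m^2r, \tag{11}
$$

where

$$
\Lambda=15\Big[\frac\Gamma\ell+V^2(2+B\ell)\Big],\qquad m^2=\min\Big\{\Lambda^2,\;3V^4\Big(1+B\ell+\frac1\ell\max_j\langle u_j,|h|^{-1}u_j\rangle\Big)\Big\}. \tag{12}
$$

We choose

$$
x_0=\min\Big\{\frac1{2\Lambda r},\frac1{2m^2r^2}\Big\},\qquad C=\frac{2m^2r^2}{\ell}. \tag{13}
$$

For the statement of Theorem 1 one may simply use $m=\Lambda$. By (11), the squared Hilbert–Schmidt norm of $\sqrt vK\sqrt v$ is at most $m^2r^2LM$. Differentiate (8) and sum the geometric series. For $|x|<x_0$ and $v\in\mathcal P$ this gives

$$
|\partial_a\Phi_x|\le2|x|m^2r\le\frac1r,\qquad |\partial_x\Phi_x|\le2m^2r^2LM=CL\beta . \tag{14}
$$

The next lemma is the main step.

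**Lemma 3.** Let $F$ be bounded, holomorphic and without zeros on $\mathcal P$, with $|\partial_aF|\le|F|/r$ for all $a$. Then $\mathcal J[F]\ne0$. Moreover, $|\mathcal J[G]|\le|\mathcal J[F]|$ for every holomorphic $G$ with $|G|\le|F|$ on $\mathcal P$.

*Proof.* We first write $\mathcal J$ as a product of one-cell operations.

At the start of a cell, the state of a site consists of a boson vector and the unordered list $X$ of remaining lengths of the open marked segments. Let $\mathcal B$ be the space of finitely supported maps $X\mapsto\psi(X)\in\mathcal F$, with norm $\sum_X\|\psi(X)\|$. We identify $\mathcal F$ with the component $X=\emptyset$.

Let $Y$ be a list of marked segments starting in the cell. The operator $T_Y$ applies ${\sf T}\exp(-\int\tilde A_{p(\tau)}d\tau)$ across the cell, where $p(\tau)$ counts the segments of $X$ and $Y$ covering $\tau$. It then replaces $X$ by the list that is open at the end of the cell. Clearly $\|T_Y\|\le1$.

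Put $T=T_\emptyset$ and $\lambda(\psi)=\langle\phi|(T\psi)(\emptyset)\rangle$. Then $T\phi=\phi$, and

$$
\|T\psi-\lambda(\psi)\phi\|\le e^{-g\ell/4}\|\psi\|=\frac{\gamma^2}{20}\|\psi\| . \tag{15}
$$

It suffices to check (15) for a single $X$. If $X$ contains a length at least $\ell/2$, then $\tilde A_p\ge g/2$ during half the cell. Otherwise $p=0$ during the second half, and the gap in (4) applies.

Number the cells $1,\dots,LM$, first by time and then by site. Start from

$$G_{LM}(v;\psi_1,\dots,\psi_L)=G(v)\prod_i\langle0|\psi_i(\emptyset)\rangle .$$

If cell $\alpha$ lies on site $i$, define $G_{\alpha-1}=\mathcal IG_\alpha$. The operation $\mathcal I$ acts on the source of that cell and on $\psi_i$:

$$
(\mathcal If)(\psi)=\sum_k\frac1{k!}\int_{\alpha^k}\prod_l\big(e^{-\kappa y_l}da_l\big)\,\partial_{a_1}\!\cdots\partial_{a_k}f\big(0,T_{\{a_1,\dots,a_k\}}\psi\big). \tag{16}
$$

Each $G_\alpha$ is holomorphic in the sources of the cells $1,\dots,\alpha$ and linear in every $\psi_j$. At the end, $\mathcal J[G]=G_0(|0\rangle,\dots,|0\rangle)$.

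Let $\delta=\gamma/2$, and let $S\subset\mathcal B$ consist of the open ball of radius $\delta$ around $\phi$ together with $|0\rangle$. On the ball $|\lambda(\psi)|\ge\frac12$ and $\|\psi\|\le\frac32$, while $\lambda(|0\rangle)\ge\gamma$. Hence

$$
|\lambda(\psi)|\ge\frac\gamma3\|\psi\|\qquad(\psi\in S). \tag{17}
$$

We prove the following claim by downward induction on $\alpha$.

*Whenever the remaining sources lie in $\mathcal P$ and all $\psi_j\in S$, we have $F_\alpha\neq0$, and $|G_\alpha|\le|F_\alpha|$ for every $G$ with $|G|\le|F|$.*

For $\alpha=LM$ this holds because $\langle0|\psi(\emptyset)\rangle\ne0$ on $S$. Assume it for $\alpha$. Fix all variables except the source $v$ of cell $\alpha$ and the state of its site. For $|z|<1$ put $f=F_\alpha+zG_\alpha$ and $f_0=f(0,\phi)\neq0$. We need three facts.

- The claim applied to $r\partial_aF$ gives $|\partial_aF_\alpha|\le|F_\alpha|/r$ for $a\in\alpha$. Hence $|F_\alpha(v,\phi)|\le e^{1/2}|F_\alpha(0,\phi)|$ for $\|v\|_\alpha\le r/2$.
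- The ratio $w=f/F_\alpha$ has positive real part. Carathéodory's inequality on the complex line through $v$ gives $|w(v,\phi)|\le3|w(0,\phi)|$ for $\|v\|_\alpha\le r/2$.
- The linear functional $f(v,\cdot)$ has no zero in the ball around $\phi$. Hence $|f(v,\xi)|\le\delta^{-1}\|\xi\||f(v,\phi)|$ for all $\xi\in\mathcal B$.

Since $3e^{1/2}<5$, these combine to

$$
|f(v,\xi)|\le5\delta^{-1}\|\xi\||f_0|\qquad(\|v\|_\alpha\le r/2).
$$

By Cauchy's estimate, the term of order $k\ge1$ in (16) is at most $5\delta^{-1}\|\psi\||f_0|q^k$, with $q=2e\ell/\kappa r\le\gamma^2/60$. For $k=0$ we use (15) and the third fact at $v=0$. The result is

$$
|(\mathcal If)(\psi)-\lambda(\psi)f_0|\le\frac2\gamma\Big(\frac{\gamma^2}{20}+\frac{5\gamma^2}{59}\Big)\|\psi\||f_0|<0.27\,\gamma\|\psi\||f_0| . \tag{18}
$$

By (17), $\mathcal If=F_{\alpha-1}+zG_{\alpha-1}$ has no zero on $S$, for any $|z|<1$. This means precisely that $F_{\alpha-1}\ne0$ and $|G_{\alpha-1}|\le|F_{\alpha-1}|$. The case $\alpha=0$ of the claim is the lemma. ∎

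No constant deteriorates during the induction. This is why the result is uniform in $\beta$ and $L$.

*Proof of Theorem 1.* By (14), Lemma 3 applies to $F=e^{\Phi_x}$. Thus $Z_\beta(x)$ is holomorphic and has no zeros in $|x|<x_0$. Define

$$E^{(\beta)}(x)=-\frac1{\beta L}\ln Z_\beta(x),$$

with the branch that is real at $x=0$. Taking $G=F\,\partial_x\Phi_x/(CL\beta)$ in Lemma 3 gives $|\partial_xE^{(\beta)}|\le C$. By (4), $E^{(\beta)}(0)\to e_0$ as $\beta\to\infty$. The family $E^{(\beta)}$ is therefore uniformly bounded.

The function $Z_\beta$ is real at all the points $1/N$, and hence on the real diameter of the disc. So $E^{(\beta)}$ is real there. By the spectral theorem, $E^{(\beta)}(1/N)\to E^\Omega_N/L$, where $E_N^\Omega$ is the bottom of the spectral measure of $H_N$ in $\Omega$.

The points $1/N$ accumulate at zero. Vitali's theorem now shows that $E^{(\beta)}$ converges locally uniformly to a holomorphic function $E$, with $|E'|\le C$. Appendix C shows that $E_N^\Omega=E_N$, and appendix D treats the occupation probabilities. ∎

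## IV. The first correction and the metallic lattice

Each coefficient $a_k$ is determined by the boson problem. At first order only the term $k=2$ of (8) contributes, and

$$
a_1=\frac1{2L}\sum_{i,j}\int_0^\infty\!dy\int_0^\infty\!dy'\int_{-\infty}^\infty\!ds\;\Delta_{ji}(y-s)\,\Delta_{ij}(s+y')\,W_{ij}(y,y',s). \tag{19}
$$

On a single site,

$$
W_{ii}=\langle\phi|{\sf T}e^{-\int(A_{p(\tau)}-e_0)d\tau}|\phi\rangle,\qquad p=1_{[0,y]}+1_{[s,s+y']} .
$$

For $i\ne j$, $W_{ij}=\mathcal G(y)\mathcal G(y')$ with $\mathcal G(y)=\langle\phi|e^{-y(A_1-e_0)}|\phi\rangle$.

To obtain (19), evaluate $\partial_xE^{(\beta)}(0)$ from (9). The normalized boson amplitudes are bounded by $\gamma^{-4}e^{-g(y+y')}$. They tend to $W_{ij}$ when both segments are far from $0$ and $\beta$. Condition (I) and the $1/\omega$ decay of $\hat\Delta$ give $\Delta\in L^2$, so dominated convergence applies.

In a bulk metal with an impurity on every site, (I) fails uniformly in $L$ because of the Fermi surface. The explicit constants (13) still control the leading order.

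Consider the periodic lattice $(\mathbb Z/n\mathbb Z)^d$ with $L=n^d$ sites and a continuous band $\epsilon(k)$. Levels exactly at zero are left empty in $\Omega$. With the normalized measure $dk$ on the Brillouin zone, assume

$$
\int_{|\epsilon|\le\sigma}dk\le\rho_0\sigma\quad(\sigma>0),\qquad \int_{\epsilon<0}\frac{dk}{|\epsilon(k)|}=\infty .
$$

Both conditions hold if the density of states is continuous and nonzero at the Fermi energy. Let $e_0$ be the energy (3) for the local measure $\mu$ of the infinite lattice.

**Theorem 2.** For all $\varepsilon_f$ and $U>0$ there is a constant $C'$ such that, for all sufficiently large $N$,

$$
\limsup_{L\to\infty}\Big|\frac{E_N}{L}-e_0\Big|\le C'\,\frac{\ln N}N . \tag{20}
$$

*Proof.* Move all levels with $|\epsilon(k)|<\sigma$ to $\pm\sigma$, without changing which are filled. The new Hamiltonian satisfies, for large $L$,

$$
0\le H_{N,\sigma}-H_N\le N\sigma\,\#\{k:|\epsilon(k)|<\sigma\}\le2\rho_0N\sigma^2L . \tag{21}
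$$

Let $A'_p$ be its boson Hamiltonians. By Lemma 1(b), the operators $A_p$ of the infinite lattice satisfy (4). We show that the $A'_p$ do so too.

Represent both families on the Fock space over $L^2(V^2dk)$. For $A_p$ the boson energy is $|\epsilon(k)|$ and the coupling function is $1_{\epsilon<0}$. For $A'_p$ use the corresponding step functions on the $k$ mesh. This representation adds uncoupled bosons of nonnegative energy. A sector with $p'$ of them is bounded below by $A_{p+p'}$, and likewise for $A'$. The validity of (4) is therefore unaffected.

The boson energies differ by at most $\sigma+o(1)$ as $L\to\infty$, and the coupling functions differ by $o(1)$ in $L^2$. Hence, with $\eta=\sigma+o(1)$ and a constant $C_1$ independent of $p$,

$$
\pm(A'_p-A_p)\le\eta(\hat n+1)\le C_1\eta\,(A_p-e_0+1).
$$

The min-max principle gives $e_0'=e_0+O(\eta)$. It also gives the first two inequalities of (4) for $A'_p$ with $g/2$, once $\eta$ is small. The new ground state has $\langle A_0-e_0\rangle=O(\eta)$ and is thus within $O(\sqrt\eta)$ of $\phi$. The third inequality follows with $\gamma/2$.

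So Theorem 1 applies with fixed $\ell$ and $r$, and with $\Gamma=V^2/\sigma$. From (12), $\Lambda=O(1/\sigma)$. For large $L$ also $m^2=O(\ln(1/\sigma))$, because $\int dk/\max(|\epsilon|,\sigma)=O(\ln(1/\sigma))$.

Choose $\sigma=C_2/N$ with $C_2$ large. Then $1/N<x_0$ for large $N$, and the energy per site of $H_{N,\sigma}$ differs from $e_0'$ by $O(m^2/N)=O(\ln N/N)$. The errors in (21) and in $e'_0-e_0$ are $O(1/N)$. ∎

## V. Summary

The mean field theory of Ref. [6] gives the $N=\infty$ energy of one impurity in the $f^0,f^1,f^2$ subspace. We have shown that this energy is the first term of a convergent series for the exact ground state energy of that model. The same theorem holds without the occupancy restriction, for the $f^n$ probabilities, and uniformly in the number of impurities under condition (I).

The results have three limitations. They concern $T=0$. The radius (13) scales like a power of $g$ and $\gamma$, so it is very small deep in the Kondo regime, and we do not claim convergence at $N=2$ or $N=14$. For a bulk lattice with a Fermi surface only the leading order is established.

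## Appendix A

Here we prove Lemma 1 and recover the known integral equation. The case $p=n_{\max}$ of part (a) is trivial.

Suppose $(A_p-\lambda)\Psi=\eta$ with $\lambda<e_{p+1}$ and $\langle\eta|\hat n|\eta\rangle<\infty$. Commuting $b_\varepsilon$ through $A_p$ in each particle sector gives

$$
b_\varepsilon\Psi=(A_{p+1}+\varepsilon-\lambda)^{-1}(\Psi+b_\varepsilon\eta). \tag{A1}
$$

We use this identity for a compactness argument of the kind in Ref. [18].

If $\lambda$ were in the essential spectrum, there would be orthonormal $\Psi_j$ with $\eta_j=(A_p-\lambda)\Psi_j\to0$ in the graph norm. Then $\langle\Psi_j|\hat n|\Psi_j\rangle$ is bounded and $\int\|b_\varepsilon\eta_j\|^2d\mu\to0$. By (A1), $b_\varepsilon\Psi_j$ is uniformly Lipschitz in $\varepsilon$, up to an error that tends to zero in $L^2(\mu)$.

Divide $(0,B]$ into $J$ equal intervals. In $\Psi_j$, the mean number of bosons orthogonal to the corresponding step functions is $O(J^{-2})+o(1)$. Together with the bound on $\hat n$, this puts all late $\Psi_j$ within distance $1/2$ of one finite-dimensional subspace. That is impossible for an orthonormal sequence. The spectrum below $e_{p+1}$ is therefore discrete.

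The off-diagonal part of $A_p$ has a nonpositive kernel. So if $\varphi$ is a ground state, $|\varphi|$ is one too. If its vacuum component vanished, the eigenvalue equation would force $|\varphi|$ to vanish successively in every particle sector. Thus every ground state has a nonzero vacuum component, and there can be only one. This proves (a).

For (b), let $p$ be the largest index at which $e_p$ takes its minimum. Then $e_p<e_{p+1}$, so $A_p$ has a normalized ground state $\varphi\ge0$. By (A1), $\|b_\varepsilon\varphi\|\le d^{-1}$ with $d=e_{p+1}-e_p$.

Suppose $p\ge1$. Then $Q=A_{p-1}-e_p\ge0$. Put

$$
I=\int_{\varepsilon>\sigma}\frac{d\mu}\varepsilon,\qquad u(\varepsilon)=\frac{1_{\varepsilon>\sigma}}{I\varepsilon},\qquad \chi=b^\dagger(u)\varphi .
$$

Since $\int u\,d\mu=1$, we have $Q\chi=b^\dagger(\varepsilon u)\varphi-\varphi$. Consequently $\langle0|Q|\chi\rangle=-\langle0|\varphi\rangle$, and

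$$
\langle\chi|Q|\chi\rangle=\frac1I+\langle b(\varepsilon u)\varphi|b(u)\varphi\rangle-\langle\chi|\varphi\rangle\le\frac{1+V^2d^{-2}}I .
$$

The Cauchy–Schwarz inequality for $Q$ gives

$$\langle0|\varphi\rangle^2\le\langle0|Q|0\rangle\,\frac{1+V^2d^{-2}}{I}.$$

As $\sigma\to0$ we have $I\to\infty$, which contradicts (a). Hence $p=0$, proving (b). ∎

For $n_{\max}=2$, let $a(\varepsilon)$ be the one-boson component of $\phi/\langle0|\phi\rangle$. Eliminating the two-boson component gives

$$
e_0=-\int a\,d\mu,\qquad(\varepsilon_f+\varepsilon-e_0)\,a(\varepsilon)=1+\int\frac{a(\varepsilon)+a(\varepsilon')}{2\varepsilon_f+U+\varepsilon+\varepsilon'-e_0}\,d\mu(\varepsilon').
$$

These are Eqs. (A4) and (A5) of Ref. [6] at $N=\infty$, written for positive hole energies. This state is not an eigenvector of the unrestricted $A_0$, because $b^\dagger(1)$ gives it a three-boson component. The unrestricted energy is therefore strictly lower, even at $N=\infty$.

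## Appendix B

This appendix proves Lemma 2. Extend the cells to all times. For a finitely supported complex measure $\rho$ on space-time points, put $\|\rho\|_*^2=\sum_\alpha(|\rho|(\alpha))^2$. We first show

$$
\Big|\sum\rho(i,t)\,\Delta_{ji}(t-s)\,\rho'(j,s)\Big|\le\frac\Lambda3\,\|\rho\|_*\|\rho'\|_* . \tag{B1}
$$

Write $\Delta_{ij}(\tau)=V^2\delta_{ij}1_{\tau\ge0}e^{-\tau/\ell}+R_{ij}(\tau)$, where $R$ is continuous. Points in cells $d$ steps apart are separated in time by at least $(|d|-1)\ell$, and $\sum_{d\in\mathbb Z}e^{-(|d|-1)_+}<5$. By Young's inequality, the first term contributes at most $5V^2\|\rho\|_*\|\rho'\|_*$.

For $|\omega|\le1/\ell$, condition (I) gives $\|\hat R\|\le\Gamma+V^2\ell$. For $|\omega|\ge1/\ell$, the resolvent identity gives $\|\hat R\|\le V^2(B+1/\ell)/\omega^2$. Hence

$$
(1+\ell^2\omega^2)\|\hat R(\omega)\|\le2\Gamma+2V^2\ell(1+B\ell).
$$

The inverse transform of $(1+\ell^2\omega^2)^{-1}$ is $e^{-|\tau|/\ell}/2\ell$, so

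$$
\sum_i\int\frac{d\omega}{2\pi}\frac{|\hat\rho_i(\omega)|^2}{1+\ell^2\omega^2}\le\frac5{2\ell}\|\rho\|_*^2 .
$$

Cauchy–Schwarz in frequency bounds the $R$ term by $5[\Gamma/\ell+V^2(1+B\ell)]\|\rho\|_*\|\rho'\|_*$. Adding the two terms proves (B1).

Now let $\zeta,\zeta'$ be unit vectors in $\ell^2$ over the segments. Let $\rho'$ put the mass $\sqrt{v(b)}\,\zeta'(b)$ at the start of each segment $b$. Cauchy–Schwarz in each cell gives $\|\rho'\|_*\le\sqrt r$.

Let $\rho$ put the mass $e^{-\kappa y_a}\sqrt{v(a)}\,\bar\zeta(a)$ at the end of each segment $a$. A segment ending $d$ cells after its start has $y\ge(d-1)\ell$, and

$$\sum_{d\ge0}e^{-\kappa\ell(d-1)_+}\le1+\frac{20}{19}<3 .$$

Young's inequality gives $\|\rho\|_*\le3\sqrt r$. Then (B1) yields the first bound in (11).

For the other two bounds, let $m_0^2$ be the supremum over $j$, $s$ and the choice of sign of

$$
\sum_\alpha\sup_{(i,t)\in\alpha}|\Delta_{ij}(\pm(t-s))|^2 .
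$$

The order of the indices is immaterial, since $\Delta(\tau)$ is Hermitian. The total $|v|$ starting in a cell is at most $r$. The total $e^{-2\kappa y}|v|$ ending in a cell is at most $3r$. Both sums in (11) are therefore at most $3m_0^2r$.

Taking one measure in (B1) to be a point mass gives $m_0\le\Lambda/3$. For the second estimate in (12), use the inequality

$$\sup|f|^2\le\frac2\ell\int|f|^2+2\ell\int|f'|^2$$

on an interval of length $\ell$. Bessel's inequality gives

$$
\sum_i\int|\Delta_{ij}|^2d\tau\le\frac{V^4}2\langle u_j,|h|^{-1}u_j\rangle,\qquad\sum_i\int_{\tau\ne0}|\Delta'_{ij}|^2d\tau\le\frac{V^4B}2 .
$$

The only jump occurs at $i=j$, $t=s$, and its cell contributes at most $V^4$. This proves (12). ∎

## Appendix C

Here we show that no state lies below $E_N^\Omega$ when $N>1/x_0$. Write $H=H_N$ and consider the vectors

$$
\Psi=e^{-\tau_0H}O_1e^{-\tau_1H}\cdots O_ne^{-\tau_nH}\Omega,\qquad\tau_l\ge0 .
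$$

Each $O_l$ is a conduction operator $c_\nu(w)$ or $c^\dagger_\nu(w)$. The vectors $w$ have spectral support in $|h|\ge\sigma$ for some $\sigma>0$.

These vectors span a dense subspace. Indeed, their closed span is invariant under $e^{-\tau H}$. It is invariant under all conduction operators, because such $w$ are dense. Its projection therefore commutes with $H$, with these operators, and with

$$
[H,c^\dagger_{i\nu}]=c^\dagger_\nu(hu_i)+VN^{-1/2}f^\dagger_{i\nu}.
$$

For finite $n_{\max}$, the operator $f^\dagger$ is here projected on the allowed occupancies. The span is thus invariant under $f^\dagger_{i\nu}$ as well. Since it contains $\Omega$, it is the whole space.

Expand $\langle\Psi|e^{-tH}|\Psi\rangle$ as in section II, choosing $t$ so that $\beta=t+2\sum_l\tau_l$ is a multiple of $\ell$. Besides closed loops, the conduction lines now form open chains joining pairs of inserted operators. We count the segments on a chain as marked.

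A chain has no free flavor index. Its generating function is a bare contraction plus

$$
-x\,\eta^{\sf T}\sqrt v\,\big(1+x\sqrt vK\sqrt v\big)^{-1}\sqrt v\,\eta' .
$$

Here $\eta(a)$ is the contraction of one inserted operator with the start of $a$. Similarly, $\eta'(a)$ is $e^{-\kappa y_a}$ times the contraction of the other with the end of $a$.

Both contractions decay like $e^{-\sigma|\tau|}$ in the time $\tau$ from the insertion. The norms of $\sqrt v\,\eta$ and $\sqrt v\,\eta'$ are therefore bounded on $\mathcal P$ independently of $\beta$. The inverse has norm at most two, by (11) and (13).

Summing over the finitely many pairings gives

$$\langle\Psi|e^{-tH}|\Psi\rangle=e^{-\beta Le_0}\mathcal J[e^{\Phi_x}G],$$

where $|G|\le C_\Psi$ independently of $\beta$. Lemma 3 then yields

$$
\langle\Psi|e^{-tH}|\Psi\rangle\le C_\Psi Z_\beta\le C_\Psi e^{-\beta E_N^\Omega}.
$$

Letting $t\to\infty$ shows that $\Psi$ has no spectral weight below $E_N^\Omega$. By density, $E_N=E_N^\Omega$. ∎

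## Appendix D

It remains to treat the occupation probabilities. Add $z\sum_i\hat P_{i,n}$ to $H_N$, where $\hat P_{i,n}$ projects on $\hat n_i=n$. Keep $e_0$, $\phi$, $\lambda$ and the constants (7) unchanged. Each $\tilde A_p$ then acquires a term of norm at most $|z|$.

For $|z|<z_0=\ell^{-1}\ln(1+\gamma^2/50)$, every $T_Y$ changes in norm by at most $e^{|z|\ell}-1\le\gamma^2/50$. The constant in (18) becomes

$$
\frac2\gamma\Big(\frac{\gamma^2}{20}+\frac{\gamma^2}{50}+1.02\cdot\frac{5\gamma^2}{59}\Big)<0.32\,\gamma<\frac\gamma3 .
$$

So Lemma 3 still holds. Hence $\mathcal J[e^{\Phi_x}]$ is holomorphic and has no zeros on the bidisc $|x|<x_0$, $|z|<z_0$.

By (13) and (14), $|\Phi_x|\le LM$. The absolute estimate at the start of section III then gives $|\mathcal J[e^{\Phi_x}]|\le(2e)^{LM}$. At $x=z=0$ its value lies between $\gamma^{2L}$ and $1$. By the Borel–Carathéodory inequality, $(LM)^{-1}\ln\mathcal J[e^{\Phi_x}]$ is locally bounded, uniformly in $M$.

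For real $z$ and $x=1/N$, the arguments of section III and appendix C give convergence of $E^{(\beta)}$ to the ground state energy per site. These points form a set of uniqueness in the bidisc. Vitali's theorem therefore gives a holomorphic limit $E(x,z)$.

Finally, take any normalized sequence of states whose energy tends to $E_N$. The variational principle, applied for both signs of $z$, shows that

$$
\frac1L\sum_i\langle\hat P_{i,n}\rangle\longrightarrow\partial_zE(1/N,0).
$$

The function $\partial_zE(x,0)$ is holomorphic for $|x|<x_0$. Its value at $x=0$ is the weight of the $n$-boson component of $\phi$. ∎
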